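\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\rcal}{\mathcal{R}}

\begin{document}

\title{Species tree estimation under the coalescent: the optimal trade-off between number of loci and sequence length, for all methods and without a clock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many genes of length $k$ are needed to reconstruct a species tree of bounded height under the multispecies coalescent. With $n$ species, internal branches of length at least $f$ and error probability $\delta$, the answer is
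$$
m=\Theta\left(\log\frac n\delta\cdot\max\left\{\frac1f,\frac1{f^2\sqrt k}\right\}\right),
$$
uniformly in $k\ge1$. The lower bound applies to every estimator that sees the full sequences. The upper bound is attained by an efficient distance-based method and needs no molecular clock. Its basis is that the Laplace transform of the gene distances yields a tree metric at every positive argument. For two and three species we also find the exact limit of the optimal error probability.
\end{abstract}

\section{Introduction}

In the {\bf noisy endpoint problem}, a density jumps up from zero at an unknown point, and one must locate that point to accuracy $f$ from $m$ samples, each observed with an error of order $1/\sqrt k$. Mossel and Roch~\cite{MR17} met a problem of this kind when estimating the divergence time of two species from $m$ genes of length $k$. Treating it as an instance of sparse signal detection, they showed that the critical number of genes is of order $1/[f^2\sqrt k]$.

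Their motivation was the reconstruction of a whole species tree. This raises two further difficulties. An estimator may combine the sequences of many species, so a lower bound for one pair need not apply to it. Also, mutation rates and population sizes change across the tree, so that different pairs have different, unknown densities near their endpoints. In this paper we overcome both difficulties at the cost of only a constant factor. We first describe the problem and what is known about it.

\paragraph{Species tree estimation}
A {\em species tree} $S$ is a rooted binary tree with leaves $1,\ldots,n$, together with an infinite edge above the root. Each edge $e$ is a population, with a duration $t_e>0$ in coalescent units and a mutation rate $\nu_e$ per coalescent unit. We do not require the leaves to be equidistant from the root, so both population sizes and mutation rates may vary. The data consist of $m$ independent genes, each generated in two steps.
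\begin{enumerate}
\item {\bf [Gene tree]} One lineage starts from each leaf and moves up $S$. Any two lineages in the same population merge at rate $1$. This is the multispecies coalescent~\cite{RY03}. The {\em length} of an edge of the resulting gene tree is the integral of $\nu$ along it.
\item {\bf [Sequences]} Each of $k$ sites independently receives a uniform letter from $\{\mathtt A,\mathtt C,\mathtt G,\mathtt T\}$ at the root of the gene tree. Along an edge of length $\ell$, the letter is resampled uniformly with probability $1-e^{-\ell}$. This is the Jukes-Cantor model. The letters at the leaves are observed.
\end{enumerate}
The task is to recover the topology of $S$. Let $\theta_{ab}$ be the number of sites of a gene at which leaves $a$ and $b$ differ. As in~\cite{MR17}, a method is {\em distance-based} if it uses only the matrices $(\theta_{ab})$ of the $m$ genes.

Fix a constant $B\ge3$. Let $\scal_B(n,f)$ be the class of species trees on $n$ leaves in which every edge between internal vertices has $t_e\ge f$, every rate lies in $[1/B,B]$, and every root-to-leaf path has total duration at most $B$.

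The closest earlier results are the following.
\begin{itemize}
\item Let $\P_0$ and $\Q$ be the laws of $\theta_{12}$ for two species with $\nu\equiv1$ that diverged at times $1$ and $1-f$ respectively. Mossel and Roch~\cite[Theorems 1 and 2]{MR17} proved that $\Theta(1/[f^2\sqrt k])$ genes are necessary and sufficient to distinguish $\P_0$ from $\Q$, when $k=f^{-2+2\kappa}$ for a fixed $\kappa\in(0,1)$. Their quantile test reconstructs trees under a molecular clock.
\item Dasarathy, Nowak and Roch~\cite{DNR15} showed that their method METAL finds the unrooted tree without a clock from $O(f^{-2}\log(n/\delta))$ genes, for any $k\ge1$. They also recorded the general lower bound $\Omega(\max\{f^{-1},f^{-2}/k\})$, and asked whether one procedure is optimal along the entire trade-off. For very long genes, order $1/f$ genes suffice for the method GLASS~\cite{MR10}.
\item Dasarathy, Mossel, Nowak and Roch~\cite[Theorem 1]{DMNR} recovered rooted triplets without a clock from $\max\{1/f,1/[f^2\sqrt k]\}$ genes, up to factors polylogarithmic in $1/f$. They require $k$ to grow at least like a power of $1/f$, and they treat $n$ as a constant.
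\end{itemize}
Zhu and Yang~\cite{ZY21} compare the efficiency of several three-species methods by analysis and simulation. Rates that vary from gene to gene give a different model, studied by Hill and Roch~\cite{HR25}, which we do not consider.

\paragraph{Our results}
Write
$$
\gamma=\gamma(f,k)=\min\{f,\ f^2\sqrt k\}.
$$

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $n\ge4$, $k\ge1$, $0<\delta\le1/10$ and $0<f\le1/\lceil\log_2n\rceil$. Suppose that an estimator, given the full sequences of $m$ genes, recovers the unrooted topology of every $S\in\scal_3(n,f)$ with probability at least $1-\delta$. Then
$$
m\ge c\,\frac{\log(n/\delta)}{\gamma}.
$$
This remains true if the estimator need only succeed on ultrametric trees with $\nu\equiv1$.
\end{theorem}

Some condition of the form $f=O(1/\log n)$ is unavoidable, since otherwise the class is empty.

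\begin{theorem}[Matching upper bound]\label{thm:upper}
There are a constant $c'=c'(B)$ and a polynomial-time algorithm, which is given $B$ and $\delta$ but not $f$, with the following property. Let $n\ge3$, $k\ge1$, $0<\delta<1$, $0<f\le1$ and $S\in\scal_B(n,f)$. If
\begin{equation}\label{eq:m}
m\ge c'\,\frac{\log(n/\delta)}{\gamma},
\end{equation}
then with probability at least $1-\delta$ the algorithm recovers
\begin{enumerate}
\item[(a)] the unrooted topology of $S$, by a distance-based method;
\item[(b)] the rooted topology of $S$, provided $k\ge6$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:lower} turns the two-species bound of~\cite{MR17} into a bound for all methods of tree reconstruction, for all $k$, with the optimal dependence on $n$ and $\delta$. Theorem~\ref{thm:upper} removes the polylogarithmic factors and the growth condition on $k$ from~\cite{DMNR}. Together they answer the question of~\cite{DNR15}. They also show that, in the worst case over $\scal_B(n,f)$, full likelihood gains at most a constant factor over distances.

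For two and three species we can identify the constant as well. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and set
$$
A=\int_{\mathbb R}\frac{\varphi(z)^2}{\Phi(z)}\,dz\approx0.903,
\qquad
J_2=A\sqrt{\frac{12}{(e^2-1)(e^2+3)}}\approx0.384.
$$
Let $S_1,S_2,S_3$ be the species trees $12|3$, $13|2$, $23|1$ with $\nu\equiv1$ and divergence times $1-f$ and $1$. Let $q_{t,u}$ be the law of one site on the gene tree $12|3$ with coalescence times $t<u$. Let $I(u)$ be the Fisher information matrix of this two-parameter family at $(1,u)$, and set
$$
\kappa(u)^2=I_{11}(u)-\frac{I_{12}(u)^2}{I_{22}(u)},
\qquad
J_3=A\int_1^\infty\kappa(u)\,e^{-(u-1)}\,du.
$$

\begin{theorem}[Exact constants]\label{thm:exact}
Suppose that $k\to\infty$, $f\sqrt k\to0$ and $mf^2\sqrt k\to x\in(0,\infty)$.
\begin{enumerate}
\item[(a)] For two species,
$$
\|\P_0^{\otimes m}-\Q^{\otimes m}\|_{\mathrm{TV}}\to2\Phi\left(\tfrac12\sqrt{J_2x}\right)-1.
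$$
\item[(b)] We have $0<J_3<\infty$. If the species tree is uniform on $\{S_1,S_2,S_3\}$, the optimal probability of identifying it from the full sequences tends to
$$
\int_{\mathbb R}\varphi(z)\,\Phi\left(z+\sqrt{J_3x}\right)^2dz.
$$
\end{enumerate}
\end{theorem}

Theorems 1 and 2 of~\cite{MR17} correspond to the limits $x\to0$ and $x\to\infty$ of the curve in part (a).

\paragraph{Proof sketch}
The lower bound starts from the mixture representation of~\cite{MR17}: a gene differs from a gene of the star tree only if a coalescence occurs in the short branch. We move that coalescence up by about $1/\sqrt k$. This changes the law of the full sequences by a bounded amount, and it produces a gene tree of a kind that the star tree generates with probability of order $1/\sqrt k$. Convexity then bounds the squared Hellinger distance by $O(f^2\sqrt k)$. The factor $\log(n/\delta)$ comes from about $n/3$ triplets, which become independent once some extra information is revealed.

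For the upper bound, let $D_{ab}$ be the distance between $a$ and $b$ in a gene tree. We show that, for every $s>0$,
\begin{equation}\label{eq:ds}
d^{(s)}_{ab}=-\frac1s\log\E\left[e^{-sD_{ab}}\right]
\end{equation}
is a tree metric on $S$ with internal edge weights at least $f/B$. For an integer $s\le\sqrt k$, the expectation has an unbiased estimator that is a polynomial in $\theta_{ab}$ and has relative variance $O(s)$. So $d^{(s)}_{ab}$ can be estimated to within $O(1/\sqrt{ms})$ as long as $m$ is large compared to $s$, and we take $s$ as large as these constraints allow.

The case $s=1$ of~\eqref{eq:ds} is the METAL metric of~\cite{DNR15}. Aliatimis et al.~\cite{AYBG} observed that, with gene trees known exactly, METAL tends to GLASS as the mutation rate grows. Our estimator in effect multiplies the mutation rate by $s$ using only the given sequences. Moment formulas for word counts under the coalescent were used for identifiability by Durden and Sullivant~\cite{DS}. To find the root we follow the plan of~\cite{DMNR}, which is to estimate the differences between leaf heights first. We estimate them in a different way, from a cubic equation that every gene tree satisfies.

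\paragraph{Organization.}
Section~\ref{sec:defs} sets up notation and a comparison lemma. Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:exact} are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:exact} respectively.

\section{Further definitions}\label{sec:defs}

\paragraph{Some coalescent theory}
We use the standard fact that the lineages of any subset of the leaves again follow the multispecies coalescent.

For a point $y$ of $S$, possibly inside an edge, let $h(y)$ be the integral of $\nu$ from the root down to $y$, taken negative above the root. Start two lineages upward from $y$, and let $Z_y$ be the decrease in $h$ until they merge. The time to the merger is a standard exponential variable $\mathcal E$, so
\begin{equation}\label{eq:Z}
\mathcal E/B\le Z_y\le B\,\mathcal E.
\end{equation}
Let $a\wedge b$ be the most recent common ancestor of leaves $a,b$ in $S$. Then, in distribution,
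\begin{equation}\label{eq:D}
D_{ab}=d_{ab}+2Z_{a\wedge b},
\qquad
d_{ab}:=h(a)+h(b)-2h(a\wedge b)\le2B^2.
\end{equation}
For a site $i$, let $Y_i^{ab}=1$ if $a$ and $b$ carry the same letter, and $Y^{ab}_i=-1/3$ otherwise. Given the gene tree $G$, the letters differ with probability $\frac34(1-e^{-D_{ab}})$. Hence
\begin{equation}\label{eq:Y}
\E[Y_i^{ab}\mid G]=e^{-D_{ab}}.
\end{equation}

Next consider three species with $\nu\equiv1$. A gene tree is given by its topology and its coalescence times $\tau_1<\tau_2$. Let $\mu_0$ be its law when all three lineages enter one population at time $1$. For each of the three topologies, $\mu_0$ has density
\begin{equation}\label{eq:star}
e^{-3(t-1)}e^{-(u-t)}=e^{-2(t-1)-(u-1)},\qquad1<t<u.
\end{equation}
For $i=1,2,3$, let $\mu_i$ be the law of the gene tree under $S_i$ given that $\tau_1\le1$. Under $\mu_i$ the topology is that of $S_i$, we have $\tau_1\in[1-f,1]$, and $\tau_2-1$ is a standard exponential independent of $\tau_1$. As in~\cite[Lemma 2]{MR17}, conditioning on whether $\tau_1\le1$ gives:

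\begin{lemma}[Mixture]\label{lem:mixture}
The law of the gene tree under $S_i$ is $(1-\sigma)\mu_0+\sigma\mu_i$, where $\sigma=1-e^{-f}$.
\end{lemma}

\paragraph{A more abstract setting}
For distributions $P,P'$ on a finite set, let
$$
\rcal(P\|P')=\sum_w\frac{P(w)^3}{P'(w)^2},
$$
with $0/0=0$. This quantity is multiplicative over products. The function $(a,b)\mapsto a^3/b^2$ is convex and homogeneous of degree one. So $\rcal$ is jointly convex, and it does not increase when the same Markov kernel is applied to both arguments.

Let $(q_g)$ be a family of distributions on a finite set, all of whose probabilities are at least $q_*>0$. Let $\pi(g)$ be a label taking finitely many values. For a law $\mu$ on the parameter, let $P_\mu$ be the law of the following observation: draw $g\sim\mu$, and report $\pi(g)$ and $k$ independent samples from $q_g$.

\begin{lemma}[Comparison]\label{lem:comparison}
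Let $g\sim\mu$ and $g'\sim\mu'$ be coupled so that $\pi(g)=\pi(g')$ and $\|q_g-q_{g'}\|_1\le\eta$ almost surely. If $\mu''$ is a law with $\mu'\le K\mu''$, then
$$
\rcal(P_\mu\|P_{\mu''})\le K^2\exp(4k\eta^2/q_*^2).
$$
\end{lemma}

\begin{proof}
Put $\Delta=q_g-q_{g'}$. Since $\sum_w\Delta(w)=0$ and $|\Delta(w)|\le1$,
$$
\rcal(q_g\|q_{g'})=1+3\sum_w\frac{\Delta(w)^2}{q_{g'}(w)}+\sum_w\frac{\Delta(w)^3}{q_{g'}(w)^2}\le1+\frac{4\eta^2}{q_*^2}.
$$
We have $P_{\mu''}\ge P_{\mu'}/K$. By joint convexity and the equality of the labels,
$$
\rcal(P_\mu\|P_{\mu''})\le K^2\,\rcal(P_\mu\|P_{\mu'})\le K^2\,\E\left[\rcal(q_g\|q_{g'})^k\right].
$$
The two displays give the result.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section $\nu\equiv1$, $f\le1/2$, and $C$ denotes absolute constants.

We first define a richer observation for three species. Identify the alphabet with $\mathbb Z_4$. Mutation along an edge of length $\ell$ then amounts to adding an independent increment, which is uniform with probability $1-e^{-\ell}$ and zero otherwise. Subdividing an edge, or extending the root lineage upward, does not affect the law of the leaves.

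Let $F$ be the forest traced by the three lineages up to time $2$, and let $\Pi$ be the partition of the leaves into its components. For each site and each leaf, record the sum of the increments on the path from time $2$ down to that leaf. Call the resulting array $W\in(\mathbb Z_4^3)^k$. We refer to $(\Pi,W)$ as the {\em enriched observation}. Let $P_i$ be its law under $\mu_i$. By Lemma~\ref{lem:mixture}, its law under $S_i$ is
$$
Q_i=(1-\sigma)P_0+\sigma P_i.
$$
Theorem~\ref{thm:lower} rests on the following estimate, which is proved in Section~\ref{sec:prop}.

\begin{proposition}\label{prop:renyi}
If $f\sqrt k\le1$, then $\rcal(P_i\|P_0)\le Ck$ for $i=1,2,3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
{\em One triplet.} Let $\acal=\sum\sqrt{Q_1Q_2}$ be the Hellinger affinity. Since $Q_1,Q_2\ge(1-\sigma)P_0$, we have $\acal\ge e^{-f}\ge1/2$, and in particular $1-\acal\le f$. If $f\sqrt k\le1$, then symmetry, the Cauchy-Schwarz inequality and Proposition~\ref{prop:renyi} give
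\begin{align*}
1-\acal&=\frac12\sum\frac{(Q_1-Q_2)^2}{(\sqrt{Q_1}+\sqrt{Q_2})^2}
\le\frac{\sigma^2}{2}\sum\frac{P_1^2+P_2^2}{4(1-\sigma)P_0}\\
&\le f^2\sum\frac{P_1^2}{P_0}
\le f^2\,\rcal(P_1\|P_0)^{1/2}\le Cf^2\sqrt k.
\end{align*}
Thus, for every $k\ge1$,
\begin{equation}\label{eq:affinity}
-\log\acal\le2(1-\acal)\le C\gamma.
\end{equation}

{\em A family of trees.} Divide the leaves into $N=\lfloor n/3\rfloor\ge n/5$ triplets and at most two single leaves. For $\omega\in\{1,2\}^N$, put a copy of $S_{\omega_j}$ on the $j$th triplet. Join the triplets and single leaves by a fixed balanced binary tree, placing its internal vertices of graph depth $i$ at time $3-if$. These times exceed $2$ because $f\lceil\log_2n\rceil\le1$. The resulting tree $S^\omega$ is ultrametric and lies in $\scal_3(n,f)$. Its unrooted topology determines each $\omega_j$, through the quartet formed by the $j$th triplet and any other leaf.

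{\em Decoupling.} Lineages of different triplets do not meet before time $2$. So the enriched observations of all triplets and all genes have the product law
\begin{equation}\label{eq:product}
\bigotimes_{j=1}^NQ_{\omega_j}^{\otimes m}.
\end{equation}
The sequence data under $S^\omega$ can be simulated from these observations without knowing $\omega$. Indeed, for each gene the partitions specify the lineages present at time $2$. Run the coalescent upward from them, generate their sequences at time $2$ and the sequences of the single leaves, and add the arrays $W$ to obtain the remaining leaves. This has the right law, by the Markov property of the coalescent and the independence of the increments. Hence the given estimator yields a randomized estimator of $\omega$ from~\eqref{eq:product} that succeeds with probability at least $1-\delta$.

{\em Conclusion.} Take $\omega$ uniform. The posterior under~\eqref{eq:product} is a product, so the optimal success probability is $(1-p)^N$, where
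$$
p=\frac12\sum\min\{Q_1^{\otimes m},Q_2^{\otimes m}\}\ge\frac14\acal^{2m}.
$$
Here we used $(\sum\sqrt{PP'})^2\le\sum\min\{P,P'\}\sum\max\{P,P'\}$. It follows that $Np\le-\log(1-\delta)\le10\delta/9$, and so $\acal^{2m}\le25\delta/n$. Since $n/\delta\ge40$, \eqref{eq:affinity} gives
$$
2Cm\gamma\ge\log\frac n{25\delta}\ge\frac18\log\frac n\delta,
$$
which is the claimed bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:renyi}}\label{sec:prop}

By symmetry we may take $i=1$. We apply Lemma~\ref{lem:comparison} with the forest $F$ as parameter, $\Pi$ as label, and $q_F$ the law of one site of $W$. Under $\mu_0$ and $\mu_1$ the three pendant edges have length at least $1/2$. Considering the event that all three of their increments are uniform, we may take $q_*=((1-e^{-1/2})/4)^3$.

Let $\eps=1/(2\sqrt k)$. Given $F$ drawn from $\mu_1$, construct a forest $F'$ of the same shape as follows. Replace $\tau_1$ by an independent uniform time $\tau_1'\in[1,1+\eps]$. If $\tau_2<2$, replace it by $\tau_2'=\tau_2+\eps(2-\tau_2)\in(1+\eps,2)$. If $\tau_2\ge2$, neither forest has a second merger.

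\begin{claim}[The shift is small]\label{claim:small}
The forests $F$ and $F'$ have the same partition, and $\|q_F-q_{F'}\|_1\le20/\sqrt k$.
\end{claim}

\begin{proof}
The partitions agree by construction. There are at most five edges, and the length of each changes by at most $f+2\eps\le2/\sqrt k$. The two increments on an edge can be coupled to disagree with probability at most the change in its length. So the total variation distance is at most $10/\sqrt k$.
\end{proof}

\begin{claim}[The shifted forest is not rare]\label{claim:rare}
The law of $F'$ is at most $4e^2\sqrt k$ times the law of the forest under $\mu_0$.
\end{claim}

\begin{proof}
On forests with two mergers, $(\tau_1',\tau_2')$ has density at most $1/[\eps(1-\eps)]\le2/\eps$. It is supported where $1\le t\le3/2$ and $t<u<2$, and there the density~\eqref{eq:star} is at least $e^{-2}$. On forests with one merger, $\tau_1'$ has density at most $1/\eps$. Under $\mu_0$ the corresponding density is the integral of~\eqref{eq:star} over $u\ge2$, namely $e^{-2(t-1)-1}\ge e^{-2}$. In both cases the ratio is at most $2e^2/\eps=4e^2\sqrt k$.
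\end{proof}

Proposition~\ref{prop:renyi} now follows from Lemma~\ref{lem:comparison} with $\eta=20/\sqrt k$ and $K=4e^2\sqrt k$. \qed

\section{Matching upper bound}\label{sec:upper}

In this section $S\in\scal_B(n,f)$, constants depend only on $B$, and $\lambda=\log(n/\delta)>1$.

\subsection{Some useful lemmas}

For $s>0$ and a point $y$ of $S$, define
$$
M(y)=\E\left[e^{-2sZ_y}\right],\qquad H(y)=h(y)+\frac1{2s}\log M(y).
$$
By~\eqref{eq:Z},
\begin{equation}\label{eq:M}
\frac1{1+2sB}\le M(y)\le\frac1{1+2s/B}.
\end{equation}

\begin{lemma}[Tree metric]\label{lem:metric}
For every $s>0$ and all distinct leaves $a,b$,
\begin{equation}\label{eq:additive}
d^{(s)}_{ab}=h(a)+h(b)-2H(a\wedge b).
\end{equation}
If $e$ is the edge from a vertex $u$ to its child $v$, then $H(v)-H(u)\ge t_e/B$. Consequently $d^{(s)}$ is the path metric of positive edge weights on $S$, and the weights of internal edges are at least $f/B$.
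\end{lemma}

\begin{proof}
Equation~\eqref{eq:additive} follows from~\eqref{eq:ds} and~\eqref{eq:D}. Parametrize $e$ by the time $t$ below $u$. Conditioning on whether the two lineages merge before they reach $u$,
$$
M(t)=\int_0^te^{-(1+2s\nu_e)\tau}d\tau+e^{-(1+2s\nu_e)t}M(0).
$$
Hence $M'=1-(1+2s\nu_e)M$. Since $h'=\nu_e$, the rate cancels in $H'$, and~\eqref{eq:M} gives
$$
H'=\nu_e+\frac{M'}{2sM}=\frac1{2s}\left(\frac1M-1\right)\ge\frac1B.
$$
Give an internal edge $(u,v)$ the weight $H(v)-H(u)$. Give a pendant edge $(u,a)$ the weight $h(a)-H(u)$, which is positive because $H\le h$. The weights along the path from $a$ to $b$ then sum to~\eqref{eq:additive}.
\end{proof}

For an integer $1\le s\le k$ and a single gene, consider the $U$-statistic~\cite{Hoe48}
$$
U_{ab}=\binom ks^{-1}\sum_{\substack{T\subseteq[k]\\|T|=s}}\ \prod_{i\in T}Y_i^{ab}
=\binom ks^{-1}\sum_{j=0}^s\binom{\theta_{ab}}j\binom{k-\theta_{ab}}{s-j}\left(-\frac13\right)^j.
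$$
The second expression shows that it is an efficiently computable function of $\theta_{ab}$. By~\eqref{eq:Y} and the conditional independence of the sites,
$$
\E[U_{ab}]=L_{ab}:=\E\left[e^{-sD_{ab}}\right].
$$

\begin{lemma}[Relative variance]\label{lem:variance}
With $\beta=s^2e^{2d_{ab}}/k$,
$$
\E[U_{ab}^2]\le9B^3(1+\beta)e^\beta\,s\,L_{ab}^2.
$$
In particular, $\E[U_{ab}^2]\le C_0\,s\,L_{ab}^2$ for all $s\le\sqrt k$.
\end{lemma}

\begin{proof}
Write $d=d_{ab}$ and $D_{ab}=d+2Z$. If $|T\cap T'|=j$, then~\eqref{eq:Y} and $|Y^{ab}_i|\le1$ give
$$
\E\left[\prod_{i\in T}Y^{ab}_i\prod_{i\in T'}Y^{ab}_i\ \middle|\ G\right]\le e^{-2(s-j)(d+2Z)}.
$$
A uniform $s$-subset of $[k]$ contains a given set of size $j$ with probability at most $(s/k)^j$. So two independent uniform $s$-subsets share exactly $j$ elements with probability at most $\binom sj(s/k)^j\le(s^2/k)^j/j!$. Therefore
$$
\E[U_{ab}^2]\le e^{-2sd}\sum_{j=0}^s\frac{\beta^j}{j!}\,\E\left[e^{-4(s-j)Z}\right].
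$$
By~\eqref{eq:Z} and the inequality $(1+j)(1+s-j)\ge s$,
$$
\E\left[e^{-4(s-j)Z}\right]\le\frac1{1+4(s-j)/B}\le\frac B{1+s-j}\le\frac{B(1+j)}s.
$$
Summing over $j$ gives $\E[U_{ab}^2]\le e^{-2sd}B(1+\beta)e^\beta/s$. On the other hand, $L_{ab}\ge e^{-sd}/(3Bs)$ by~\eqref{eq:M}. This proves the first bound. If $s\le\sqrt k$, then $\beta\le e^{4B^2}$, which proves the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}(a)}

Let $C_1=200\,C_0$, where we may assume $C_0\ge1$, and take $c'\ge4C_1$. The algorithm is as follows. Its second step is the classical median-of-means estimator~\cite{NY83}.
\begin{enumerate}
\item Set $s=\lfloor\min\{\sqrt k,\ m/(4C_1\lambda)\}\rfloor$.
\item Form $r=\lceil24\lambda\rceil$ disjoint groups of $\lfloor m/r\rfloor$ genes. For each pair $a,b$, let $\hat L_{ab}$ be a median of the $r$ group averages of $U_{ab}$.
\item Set $\hat d_{ab}=-s^{-1}\log\hat L_{ab}$, and report failure if some $\hat L_{ab}\le0$.
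\item For every four leaves, choose the split $ab|a'b'$ that minimizes $\hat d_{ab}+\hat d_{a'b'}$. Return the tree with these quartets.
\end{enumerate}
By~\eqref{eq:m} and $f\le1$, we have $m\ge c'\lambda$. So $s\ge1$ and $\lfloor m/r\rfloor\ge m/(50\lambda)$.

\begin{claim}[Accuracy of the distances]\label{claim:accuracy}
If $c'$ is large enough, then with probability at least $1-\delta/2$,
$$
|\hat d_{ab}-d^{(s)}_{ab}|<\frac f{2B}\qquad\text{for all }a\ne b.
$$
\end{claim}

\begin{proof}
Let $\eta=\sqrt{C_1s\lambda/m}$, which is at most $1/2$ by the choice of $s$. By Lemma~\ref{lem:variance} and Chebyshev's inequality, a group average differs from $L_{ab}$ by more than $\eta L_{ab}$ with probability at most $1/4$. By Hoeffding's inequality, the median does so with probability at most $e^{-r/8}\le(\delta/n)^3$. Hence, with probability at least $1-\delta/2$, all pairs satisfy
$$
|\hat d_{ab}-d^{(s)}_{ab}|\le\frac{2\eta}s=2\sqrt{\frac{C_1\lambda}{ms}}.
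$$
Condition~\eqref{eq:m} says that $m\sqrt k\ge c'\lambda/f^2$ and $m\ge c'\lambda/f$. Therefore
$$
\frac{ms}\lambda\ge\frac12\min\left\{\frac{m\sqrt k}\lambda,\ \frac{m^2}{4C_1\lambda^2}\right\}\ge\frac{c'}{2f^2}.
$$
It suffices to take $c'>32B^2C_1$.
\end{proof}

By Lemma~\ref{lem:metric}, the sum $d^{(s)}_{ab}+d^{(s)}_{a'b'}$ for the true split of a quartet is smaller than the other two sums by at least $2f/B$. On the event of Claim~\ref{claim:accuracy}, each sum is estimated with error less than $f/B$, so every quartet is correct. An unrooted binary tree is determined by its quartets and can be built from them in polynomial time~\cite{SS03}. \qed

\begin{remark}
In part (a) the bound on the height served only to bound $\beta$. Suppose instead that we know a bound $d_{ab}\le\Delta$ for all pairs, and that $k\ge e^{2\Delta}$. Replacing $\sqrt k$ by $\sqrt k\,e^{-\Delta}$ in Step 1 makes $\beta\le1$. The same proof then gives part (a) with $\gamma(f,ke^{-2\Delta})$ in~\eqref{eq:m}, and with $c'$ polynomial in the rate bound $B$.
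\end{remark}

\subsection{Triplet reconstruction}

We now prove Theorem~\ref{thm:upper}(b). Fix three leaves, call them $1,2,3$, and let $v$ be their most recent common ancestor. In view of~\eqref{eq:additive}, what remains is to estimate the differences $h(l)-h(1)$.

\paragraph{A cubic equation}
Let $\alpha_i=e^{h(v)-h(i)}\in[e^{-B^2},1]$. For $\{i,j,l\}=\{1,2,3\}$, put
$$
\rho_l=e^{-D_{ij}},\qquad y_l=\frac{\rho_l}{\alpha_i\alpha_j}=\frac{\alpha_l\rho_l}{\alpha_1\alpha_2\alpha_3}.
$$
Then $y_l=e^{-2z}$, where $h(v)-z$ is the value of $h$ at the point where lineages $i$ and $j$ merge. Two of the three pairs merge at the same point, so every gene tree satisfies
\begin{equation}\label{eq:cubic}
(y_1-y_2)(y_1-y_3)(y_2-y_3)=0.
\end{equation}
Let $\psi(y)=(y_i^2y_j)_{i\ne j}\in\mathbb R^6$. The left side of~\eqref{eq:cubic} is $\mathbf c_0\cdot\psi(y)$ for a vector $\mathbf c_0$ with entries $\pm1$. Moreover $\psi(\rho)=K\psi(y)$ for a deterministic diagonal matrix $K$ with diagonal entries in $[e^{-6B^2},1]$. Let $\mathbf c$ be the unit vector in the direction of $K^{-1}\mathbf c_0$. Then $\mathbf c\cdot\psi(\rho)=0$ for every gene tree. Since $|\mathbf c_{ij}|$ is proportional to $\alpha_i^2\alpha_j$,
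\begin{equation}\label{eq:c}
|\mathbf c_{ij}|\ge\frac{e^{-3B^2}}{\sqrt6},
\qquad
\log\left|\frac{\mathbf c_{1l}}{\mathbf c_{l1}}\right|=h(l)-h(1)\quad(l=2,3).
\end{equation}
Let $\Gamma=\E[\psi(\rho)\psi(\rho)^\top]$, so that $\Gamma\mathbf c=0$. Below, $\|\cdot\|$ is the Euclidean or operator norm.

\begin{claim}[Spectral gap]\label{claim:gap}
There is $\eta_B>0$, depending only on $B$, such that $\|\Gamma\mathbf w\|\ge\eta_B\|\mathbf w\|$ whenever $\mathbf w\perp\mathbf c$.
\end{claim}

\begin{proof}
Only one pair of the three lineages shares a population below $v$, and it does so for time at most $B$. So with probability at least $e^{-B}$ there is no merger below $v$. Above $v$, each pair merges at a rate in $[1/B,B]$ per unit of $h$. Let $z_1<z_2$ be the values of $z$ at the two mergers. For each choice of the pair that merges first, $(z_1,z_2)$ therefore has density at least $B^{-2}e^{-4B}$ on $\{0<z_1<z_2<1\}$. Hence $\Gamma\succeq B^{-2}e^{-4B}K\Gamma_0K$, where
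$$
\Gamma_0=\sum_{l=1}^3\int_{0<z_1<z_2<1}\psi(y^{l})\psi(y^{l})^\top\,dz_1\,dz_2,
$$
and $y^l$ has $e^{-2z_1}$ in coordinate $l$ and $e^{-2z_2}$ in the other two. The matrix $\Gamma_0$ does not depend on $S$.

If $\mathbf w^\top\Gamma_0\mathbf w=0$, the cubic form $\mathbf w\cdot\psi(y)$ vanishes on an open subset of each plane $\{y_i=y_j\}$. It is then divisible by all three factors in~\eqref{eq:cubic}, so $\mathbf w$ is a multiple of $\mathbf c_0$. Thus $\ker\Gamma_0=\mathbb R\mathbf c_0$. Let $\eta_0$ be the smallest positive eigenvalue of $\Gamma_0$. For $\mathbf w\perp\mathbf c$,
$$
\mathbf w^\top K\Gamma_0K\mathbf w\ge\eta_0\min_{a\in\mathbb R}\|K(\mathbf w-a\mathbf c)\|^2\ge\eta_0e^{-12B^2}\|\mathbf w\|^2.
$$
The claim follows from $\|\Gamma\mathbf w\|\|\mathbf w\|\ge\mathbf w^\top\Gamma\mathbf w$.
\end{proof}

\paragraph{Estimating the heights}
In each gene take six disjoint blocks of $\lfloor k/6\rfloor\ge k/12$ sites. For $\{i,j,l\}=\{1,2,3\}$, let $\hat\rho^{(b)}_l$ be the average of $Y^{ij}$ over block $b$. Define
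$$
\hat\psi=\left(\hat\rho_i^{(1)}\hat\rho_i^{(2)}\hat\rho_j^{(3)}\right)_{i\ne j},
\qquad
\tilde\psi=\left(\hat\rho_i^{(4)}\hat\rho_i^{(5)}\hat\rho_j^{(6)}\right)_{i\ne j}.
$$
Let $\hat\Gamma$ be the average of $\hat\psi\tilde\psi^\top$ over the $m$ genes, and let $\hat{\mathbf c}$ be a unit vector minimizing $\|\hat\Gamma\hat{\mathbf c}\|$. Set $\hat h_1=0$, and $\hat h_l=\log|\hat{\mathbf c}_{1l}/\hat{\mathbf c}_{l1}|$ for $l=2,3$.

\begin{claim}[Accuracy of the heights]\label{claim:heights}
If $c'$ is large enough, then with probability at least $1-(\delta/n)^3$,
$$
|\hat h_l-(h(l)-h(1))|<\frac f{2B}\qquad\text{for }l=1,2,3.
$$
\end{claim}

\begin{proof}
The blocks are independent given the gene tree $G$, so $\E[\hat\psi\tilde\psi^\top\mid G]=\psi(\rho)\psi(\rho)^\top$ by~\eqref{eq:Y}. We use this in two ways.

First, each entry of $\hat\Gamma$ is an average of $m$ independent variables in $[-1,1]$, and $\E[\hat\Gamma]=\Gamma$. Second, condition on all the gene trees. Then $\hat\Gamma\mathbf c$ has mean zero, because $\mathbf c\cdot\psi(\rho)=0$ for every gene. It is a function of $mk$ independent sites, and changing one site changes each of its coordinates by $O(1/(mk))$.

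We apply Hoeffding's inequality in the first case and the bounded differences inequality~\cite{McD89} in the second. For an absolute constant $C$, with probability at least $1-e^{-3\lambda}$,
$$
\|\hat\Gamma-\Gamma\|\le C\sqrt{\frac\lambda m}\le\frac C{\sqrt{c'}},
\qquad
\|\hat\Gamma\mathbf c\|\le C\sqrt{\frac\lambda{mk}}\le\frac{Cf}{\sqrt{c'}}.
$$
Take $c'$ so large that the first bound is at most $\eta_B/2$. Write $\hat{\mathbf c}=a\mathbf c+\mathbf w$ with $\mathbf w\perp\mathbf c$. The sign of $\hat{\mathbf c}$ is irrelevant, so assume $a\ge0$. By Claim~\ref{claim:gap} and the minimality of $\hat{\mathbf c}$,
$$
\frac{\eta_B}2\|\mathbf w\|\le\|\hat\Gamma\mathbf w\|\le\|\hat\Gamma\hat{\mathbf c}\|+\|\hat\Gamma\mathbf c\|\le2\|\hat\Gamma\mathbf c\|.
$$
Hence $\|\hat{\mathbf c}-\mathbf c\|\le2\|\mathbf w\|\le8Cf/(\eta_B\sqrt{c'})$. For $c'$ large, the claim follows from~\eqref{eq:c}.
\end{proof}

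\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
With probability at least $1-\delta$, the conclusion of Claim~\ref{claim:accuracy} holds and that of Claim~\ref{claim:heights} holds for all $\binom n3$ triplets. By~\eqref{eq:additive}, for $\{i,j,l\}=\{1,2,3\}$ the quantity $\hat d_{ij}+\hat h_l$ then differs by less than $f/B$ from
$$
h(2)+h(3)-2H(i\wedge j).
$$
By Lemma~\ref{lem:metric}, this expression is smaller by at least $2f/B$ for the true topology $ij|l$ than for the other two. So minimizing $\hat d_{ij}+\hat h_l$ identifies every rooted triplet. A rooted binary tree is determined by its triplets and can be built from them in polynomial time~\cite{SS03}.
\end{proof}

\section{Exact constants}\label{sec:exact}

We treat the two parts of Theorem~\ref{thm:exact} together. In part (b), let $\P_i$ be the law of the three sequences of a gene under $\mu_i$, for $i=0,1,2,3$, and put $J=J_3$. In part (a), let $\P_i$ be the law of $\theta_{12}$ under $\mu_i$, for $i=0,1$, and put $J=J_2$. This agrees with the earlier meaning of $\P_0$, and $\Q=(1-\sigma)\P_0+\sigma\P_1$.

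Write $\E_i$ for expectation under $\P_i$, and let $\ell_i=\P_i/\P_0$ for $i\ge1$. In both parts the data can be simulated from the enriched observation, as in Section~\ref{sec:lower}. So Proposition~\ref{prop:renyi} gives
\begin{equation}\label{eq:third}
\E_0[\ell_i^3]\le Ck.
\end{equation}

\begin{proposition}\label{prop:info}
We have $0<J<\infty$. If $k\to\infty$ and $f\sqrt k\to0$, then
$$
k^{-1/2}\,\E_0[\ell_i\ell_j]\to J\,\mathbf 1\{i=j\}.
$$
\end{proposition}

The theorem follows from this by the usual argument for local asymptotic normality; see~\cite[Chapter 7]{vdV98}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We work under $\P_0^{\otimes m}$ and set $a=\sqrt{Jx}$. For one gene, the likelihood ratio of $(1-\sigma)\P_0+\sigma\P_i$ to $\P_0$ is $1+X_i$, where $X_i=\sigma(\ell_i-1)\ge-1/2$ has mean zero. By Proposition~\ref{prop:info} and~\eqref{eq:third},
$$
m\,\E_0[X_iX_j]\to a^2\,\mathbf 1\{i=j\},
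\qquad
m\,\E_0|X_i|^3=O(mf^3k)=O(f\sqrt k)\to0.
$$
In what follows, sums run over the $m$ genes. By Lyapunov's theorem, $(\sum X_i)_i$ converges in distribution to $(aN_i)_i$, where the $N_i$ are independent standard normals. Also $\sum X_i^2\to a^2$ in probability. Indeed, the terms with $|X_i|>1$ have total expectation at most $m\E_0|X_i|^3$, and the sum of the others has variance at most $m\E_0|X_i|^3$.

Since $|\log(1+z)-z+z^2/2|\le|z|^3$ for $z\ge-1/2$, the $m$-gene likelihood ratios $\mathcal L_i=\prod(1+X_i)$ converge jointly in distribution to $(e^{aN_i-a^2/2})_i$. They are nonnegative, and both they and their limits have mean $1$. So they are uniformly integrable.

In part (a) the total variation distance is
$$
\E[(1-\mathcal L_1)_+]\to\E\left[(1-e^{aN_1-a^2/2})_+\right]=2\Phi(a/2)-1.
$$
In part (b) the optimal success probability is $\frac13\E[\max_i\mathcal L_i]$. By symmetry it tends to
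$$
\E\left[e^{aN_1-a^2/2}\,\mathbf 1\{N_1>\max(N_2,N_3)\}\right]=\P[N_1+a>\max(N_2,N_3)],
$$
which is the stated integral.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:info}}

We will use the identity
\begin{equation}\label{eq:mills}
\int_0^\infty e^{\kappa\xi z-\kappa^2z^2/2}\,dz=\frac{\Phi(\xi)}{\kappa\,\varphi(\xi)},\qquad\kappa>0,\ \xi\in\mathbb R.
\end{equation}

\paragraph{Three species}
For a gene tree $g$, let $q_g$ be the law of one site. Fix $u_0>1$ and let $g_0$ be the tree $12|3$ with times $(1,u_0)$. Near $g_0$, the probabilities $q_g(w)$ are positive and smooth in the two times.

By~\eqref{eq:Y}, the three numbers $e^{-D_{ab}}$ are linear functions of $q_g$. For the topology $12|3$ with times $(t,u)$ they are $e^{-2t},e^{-2u},e^{-2u}$. For the other topologies $D_{12}\ge D_{13}$, whereas $D_{12}<D_{13}$ at $g_0$. It follows that $I=I(u_0)$ is positive definite, so that $\kappa(u_0)>0$. It also follows that, for some $c=c(u_0)>0$,
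\begin{equation}\label{eq:separation}
\|q_g-q_{g_0}\|_1\ge
\begin{cases}
c\min\{1,\|(t,u)-(1,u_0)\|\}&\text{if $g$ has topology $12|3$,}\\
c&\text{otherwise.}
\end{cases}
\end{equation}

\begin{claim}[Local limit of the likelihood ratio]\label{claim:local}
Under $\P_1$, conditionally on $\tau_2=u_0$,
$$
k^{-1/2}(\ell_1,\ell_2,\ell_3)\to\left(\kappa(u_0)\frac{\varphi(\xi)}{\Phi(\xi)},\,0,\,0\right)
$$
in distribution, where $\xi$ is standard normal.
\end{claim}

\begin{proof}
Let $\hat q$ be the empirical distribution of the $k$ sites and $\zeta_k=\sqrt k(\hat q-q_{g_0})$. Since $|\tau_1-1|\le f=o(1/\sqrt k)$, the vector $\zeta_k$ converges in distribution to a centered Gaussian vector with the multinomial covariance of $q_{g_0}$. The $\ell_i$ are functions of $\hat q$. By Skorokhod's representation theorem, it suffices to find their limits along a deterministic sequence $\zeta_k\to\zeta$.

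Let $\Lambda(g)$ be the likelihood ratio of the $k$ sites under $g$ relative to $g_0$. Then
$$
\ell_i=\frac{\int\Lambda\,d\mu_i}{\int\Lambda\,d\mu_0}.
$$
By Taylor expansion, locally uniformly in $z\in\mathbb R^2$,
$$
\log\Lambda(g_0+z/\sqrt k)\to z\cdot V-\tfrac12z^\top Iz,
\qquad
V=\sum_w\zeta(w)\nabla\log q_{g_0}(w).
$$
When $\zeta$ has the Gaussian limit law, $V\sim N(0,I)$.

For domination, write $\log\Lambda(g)=k\,\mathrm{KL}(\hat q\|q_{g_0})-k\,\mathrm{KL}(\hat q\|q_g)$. The first term is at most $\sum_w\zeta_k(w)^2/q_{g_0}(w)$, which is bounded along our sequence. By Pinsker's inequality,
$$
k\,\mathrm{KL}(\hat q\|q_g)\ge\tfrac k2\|\hat q-q_g\|_1^2\ge\tfrac k4\|q_g-q_{g_0}\|_1^2-\tfrac12\|\zeta_k\|_1^2.
$$
Now apply~\eqref{eq:separation}. It gives $\Lambda(g_0+z/\sqrt k)=O(e^{-c^2\|z\|^2/4})$ for $\|z\|\le\sqrt k$, and $\Lambda(g)=O(e^{-c^2k/4})$ uniformly over all other gene trees. In particular, $\int\Lambda\,d\mu_2$ and $\int\Lambda\,d\mu_3$ are exponentially small. By~\eqref{eq:star}, the description of $\mu_1$ and dominated convergence,
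\begin{align*}
k\int\Lambda\,d\mu_0&\to e^{-(u_0-1)}\int_0^\infty\!\!\int_{\mathbb R}e^{z\cdot V-z^\top Iz/2}\,dz_2\,dz_1,\\
\sqrt k\int\Lambda\,d\mu_1&\to e^{-(u_0-1)}\int_{\mathbb R}e^{z_2V_2-I_{22}z_2^2/2}\,dz_2.
\end{align*}
The second limit uses that $\sqrt k(\tau_1-1)\to0$ uniformly on the support of $\mu_1$. After integrating out $z_2$, the ratio of the first limit to the second is the left side of~\eqref{eq:mills} with
$$
\kappa=\kappa(u_0),\qquad\xi=\frac{V_1-I_{12}V_2/I_{22}}{\kappa(u_0)}.
$$
This $\xi$ is standard normal when $V\sim N(0,I)$.
\end{proof}

Averaging over $\tau_2$, Claim~\ref{claim:local} holds unconditionally, with $\kappa(\tau_2)$ in place of $\kappa(u_0)$ and with $\xi$ independent of $\tau_2$. By H\"older's inequality and~\eqref{eq:third},
$$
\E_1[\ell_j^2]=\E_0[\ell_1\ell_j^2]\le Ck.
$$
So the variables $\ell_j/\sqrt k$ are uniformly integrable under $\P_1$, their limits are integrable, and
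$$
\frac{\E_0[\ell_1\ell_j]}{\sqrt k}=\frac{\E_1[\ell_j]}{\sqrt k}\to\E[\kappa(\tau_2)]\ \E\left[\frac{\varphi(\xi)}{\Phi(\xi)}\right]\mathbf 1\{j=1\}=J_3\,\mathbf 1\{j=1\}.
$$
In particular $J_3$ is finite, and it is positive because $\kappa$ is. The other values of $i$ follow by symmetry.

\paragraph{Two species}
Here a gene tree is a single time $t$, and we take $g_0=1$. The indicator that a site differs is Bernoulli with parameter $p(t)=\frac34(1-e^{-2t})$. Its Fisher information at $t=1$ is
$$
I=\frac{p'(1)^2}{p(1)(1-p(1))}=\frac{12}{(e^2-1)(e^2+3)}.
$$
The time has density $e^{-(t-1)}$ on $t>1$ under $\mu_0$, and it lies in $[1-f,1]$ under $\mu_1$. Since $|p(t)-p(1)|\ge c\min\{1,|t-1|\}$, the expansion and the domination in the proof of Claim~\ref{claim:local} apply with one parameter. They give
$$
\int\Lambda\,d\mu_1\to1,\qquad\sqrt k\int\Lambda\,d\mu_0\to\int_0^\infty e^{zV-Iz^2/2}\,dz,\qquad V\sim N(0,I).
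$$
By~\eqref{eq:mills}, $\ell_1/\sqrt k$ converges in distribution under $\P_1$ to $\sqrt I\,\varphi(\xi)/\Phi(\xi)$. Uniform integrability again follows from~\eqref{eq:third}, so $\E_0[\ell_1^2]/\sqrt k\to A\sqrt I=J_2$. \qed

\end{document}
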